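\documentclass{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ph}{\varphi}

\title{Stochastic Negative Feedback Systems:\\ A Short Proof of the Existence of Invariant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of van den Bosch, van Gaans and Verduyn Lunel on equations of Mackey--Glass type with multiplicative, history-dependent Brownian noise. The theorem states that solutions are global, positive and bounded in probability, and that a non-trivial invariant measure exists once a single solution is bounded away from zero in probability. The last condition is automatic when the feedback is positive at zero. We read off positivity and both bounds from one variation of constants formula, and the lower bound uses only the last two delay intervals. Tightness of the segments follows because $\log(1+X)$ has bounded drift and diffusion coefficients. Only textbook results are cited in the proof.
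\end{abstract}

\section{Introduction}

This paper concerns invariant probability measures for random perturbations of the delay equation
\begin{equation}\label{eq:det}
x'(t)=-\gamma(t)x(t)+r(t)f(x(t-\tau)).
\end{equation}
Here $x$ is the size of a population that dies at rate $\gamma$ and reproduces at rate $r$, with a maturation delay $\tau>0$. Both rates are positive measurable functions. It is understood that $\gamma$ is locally integrable, since the drift could otherwise not be integrated along a positive continuous path. The standard examples are the Mackey--Glass equations \cite{MG}, where $f(x)=x^q/(1+x^p)$ with $q\in\{0,1\}$ and $p\geq1$, and Nicholson's blowflies equation \cite{GBN}, where $f(x)=xe^{-px}$ with $p>0$.

\paragraph{Key objectives}
Van den Bosch, van Gaans and Verduyn Lunel \cite[Thm.~1.1]{BGV} constructed non-trivial invariant measures for \eqref{eq:det} under multiplicative noise. Our aim is to prove their theorem, under the same hypotheses, by a simpler argument.

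Their proof works with the logarithm of the solution, which keeps the construction away from the Dirac measure at zero but makes the drift grow exponentially. Explosion then has to be excluded separately. Each trajectory is followed back to its last crossing of a fixed level \cite[Lems.~5.2--5.3]{BGV}. This crossing may lie arbitrarily far in the past, so one needs bounds, uniform in the time horizon, on reverse time suprema of It\^o processes. These come from a time change \cite[Sec.~4]{BGV}, \cite{Wright}. Finally, the general theory in \cite{General} leads from bounds on the solution to bounds on its segments, then to tightness, and then to an invariant measure. The later paper \cite{BS} of van den Bosch and Stavroulakis also obtains its invariant measures by appealing to this construction. We stay in the original variable and need none of these intermediate results.

\paragraph{Noisy systems}
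Let $W$ be a Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\PP)$ under the usual conditions. Equip $\CC=C[-\tau,0]$ with the supremum norm $\|\cdot\|_\infty$, and define the segment $X_t\in\CC$ by $X_t(\theta)=X(t+\theta)$. We study the It\^o equation
\begin{equation}\label{eq:main}
\dd X(t)=\bigl[-\gamma(t)X(t)+r(t)f(X(t-\tau))\bigr]\,\dd t+\sigma X(t)c(X_t)\,\dd W(t),\qquad X_0=\Phi.
\end{equation}
The initial segment $\Phi$ is an $\mathcal F_0$-measurable random element of $\CC$, on which no moment condition is imposed. As in \cite[Sec.~2]{General}, which provides the framework for \cite{BGV}, \emph{locally Lipschitz} means Lipschitz on bounded sets.

\paragraph{Main results}
The following statement contains \cite[Thm.~1.1]{BGV}. Its terminology is recalled in {\S}\ref{sec:defs}.

\begin{theorem}[see {\S}\ref{sec:stationarity}]\label{thm:main}
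Let $f:\R\to\R$ be locally Lipschitz and bounded above, with $f\geq0$ on $(0,\infty)$. Let $c:\CC\to\R$ be bounded and locally Lipschitz, and let $\sigma\geq0$, $\inf_{t\geq0}\gamma(t)>0$ and $\sup_{t\geq0}r(t)<\infty$. For every $\Phi$ with $\Phi\geq0$ and $\Phi(0)>0$ almost surely, equation \eqref{eq:main} has a unique solution. This solution is global, almost surely positive on $[0,\infty)$, and bounded in probability.

For constant $\gamma$ and $r$, the following hold as well.
\begin{itemize}
\item[\textup{(i)}] If $f(0)>0$, then each of these solutions is bounded away from zero in probability, and there is a stationary distribution $\mu$ with $\mu((0,\infty))=1$.
\item[\textup{(ii)}] If $f(0)=0$, then $\delta_0$ is a stationary distribution. If, moreover, one of these solutions is bounded away from zero in probability, then there is a second stationary distribution $\mu$, with $\mu((0,\infty))=1$.
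\end{itemize}
In both cases, $\mu$ is the image under $\ph\mapsto\ph(0)$ of an invariant measure $\nu$ on $\CC$, and $\nu$ is concentrated on strictly positive functions.
\end{theorem}

Two observations shorten the proof. First, let $s$ be the time in $[t-2\tau,t-\tau]$ at which $f(X(s))$ is smallest. The population at time $t$ includes the survivors of $X(s)$ and of the births during $[t-\tau,t]$. Up to a survival factor over a window of length $2\tau$, it is therefore at least $X(s)+r\tau f(X(s))$. If $f(0)>0$, this quantity has a positive lower bound, whatever the value of $X(s)$. Second, $\log(1+X)$ is an It\^o process with bounded coefficients, so Kolmogorov's tightness criterion applies to it directly. Excluding mass at zero then takes one application of the portmanteau theorem.

These two observations are our contribution, and the other ingredients are known. The integrating factor in {\S}\ref{sec:global} is the classical one for linear equations. For $c\equiv1$ it is applied to \eqref{eq:main} in \cite[Prop.~2.2]{BS}, and its supremum over a finite window enters the treatment of $f(0)=0$ in \cite[Sec.~3.4]{BS}. That paper is the closest to ours in method, and it gives references to earlier uses of the factor. A first moment argument for the upper bound appears in \cite[Prop.~3.5]{BGV}; see also \cite{WWC}. The Krylov--Bogoliubov method for stochastic equations with memory goes back to It\^o and Nisio \cite{IN}, and Kolmogorov's criterion is also the last step towards tightness in the Brownian case of \cite{General}.

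\paragraph{Scope and outlook}
The proof gives an explicit lower bound in case (i) which, from time $2\tau$ on, does not depend on the initial segment; see \eqref{eq:tail}. The extra hypothesis in (ii) cannot be dropped, because the solution started from $\nu$ satisfies it. For $c\equiv1$ it is verified in \cite{BS} when $r\liminf_{x\searrow0}f(x)/x>\gamma+\sigma^2/2$. Like \cite[Thm.~1.1]{BGV}, our theorem is about Brownian noise. We do not treat the variants with jumps in \cite[Sec.~5]{BGV}.

\paragraph{Organisation}
In {\S}\ref{sec:towards} we state the standard tools and prove global existence, positivity and the upper bound. Tightness is shown in {\S}\ref{sec:tight}. In {\S}\ref{sec:feedback} we derive the lower bound and complete the proof of Theorem~\ref{thm:main}.

\section{First steps towards an invariant measure}\label{sec:towards}

From now on, $f$, $c$, $\sigma$, $\gamma$ and $r$ satisfy the hypotheses of Theorem~\ref{thm:main}, and we put
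\[
\tilde\gamma=\inf\gamma,\qquad M=(\sup r)(\sup f),\qquad \beta=\sigma\sup|c|.
\]

\subsection{Definitions and standard tools}\label{sec:defs}

\begin{definition}
A non-negative process $X$ is \texttt{bounded in probability}, respectively \texttt{bounded away from zero in probability}, if
\[
\lim_{R\to\infty}\sup_{t\geq0}\PP(X(t)>R)=0,\qquad\text{respectively}\qquad\lim_{\varepsilon\searrow0}\sup_{t\geq0}\PP(X(t)\leq\varepsilon)=0.
\]
\end{definition}

\begin{definition}
A Borel probability measure $\nu$ on $\CC$ is an \texttt{invariant measure} if $X_t$ has law $\nu$ for all $t\geq0$ whenever $\Phi$ has law $\nu$. A probability measure $\mu$ on $\R$ is a \texttt{stationary distribution} if there is a solution for which $X(t)$ has law $\mu$ for all $t\geq0$.
\end{definition}

As usual, the probability space may be enlarged to carry $\Phi$. The image of an invariant measure under $\ph\mapsto\ph(0)$ is thus a stationary distribution.

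Besides It\^o calculus and the basic theory of weak convergence, we use three textbook results. The first two concern the equation
\begin{equation}\label{eq:generic}
\dd V(t)=A(V_t,t)\,\dd t+B(V_t,t)\,\dd W(t),\qquad V_0=\Phi,
\end{equation}
where $A$ and $B$ are Borel functions which, on each bounded subset of $\CC\times[0,\infty)$, are bounded and uniformly Lipschitz in the first variable. \emph{Linear growth} means that $(|A|+|B|)(\ph,t)/(1+\|\ph\|_\infty)$ is bounded on $\CC\times[0,T]$ for every $T$.

\begin{itemize}
\item[(S1)] \emph{Well-posedness} \cite[Sec.~5.2]{Mao}. Equation \eqref{eq:generic} has a unique maximal local solution. Under linear growth it is global, and $\EE\sup_{[-\tau,T]}|V|^2\leq C_T(1+\EE\|\Phi\|_\infty^2)$ with $C_T$ independent of $\Phi$.

\item[(S2)] \emph{Markov and Feller properties} \cite[Ch.~III]{Mohammed}. Let $A$ and $B$ be independent of $t$ and of linear growth. For bounded continuous $g:\CC\to\R$, set $P_tg(\ph)=\EE g(V^\ph_t)$, where $V^\ph$ is the solution starting from $\ph$. Then $P_tg$ is bounded and continuous, and every solution satisfies
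\begin{equation}\label{eq:markov}
\EE g(V_{s+t})=\EE (P_tg)(V_s),\qquad s,t\geq0.
\end{equation}

\item[(S3)] \emph{Kolmogorov's criterion} \cite[Thm.~XIII.1.8]{RY}. A family $(\xi_i)$ of random elements of $\CC$ is tight if $(\xi_i(-\tau))$ is tight in $\R$ and there is a constant $K$ with $\EE|\xi_i(u)-\xi_i(v)|^4\leq K|u-v|^2$ for all $i,u,v$.
\end{itemize}

The references take $\Phi$ square integrable and state (S2) for globally Lipschitz coefficients. We recall the truncation that removes these restrictions. For (S1), patch together the solutions on the $\mathcal F_0$-events $\{\|\Phi\|_\infty\leq n\}$. For (S2), put $\pi_n\ph=\max(-n,\min(\ph,n))$. Let $V^n$ start from $\pi_n\Phi$ and have the globally Lipschitz coefficients $A\circ\pi_n$ and $B\circ\pi_n$, with transition operators $P^n_t$. Then $V^n=V$ on $[-\tau,T]$ on the event $\{\sup_{[-\tau,T]}|V|<n\}$. By the moment bound in (S1),
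\[
|P^n_tg(\ph)-P_tg(\ph)|\leq 2C_t\,n^{-2}(1+\|\ph\|_\infty^2)\sup|g|.
\]
Hence $P_tg$ is continuous, and \eqref{eq:markov} passes from $V^n$ to $V$ by bounded convergence.

\subsection{Global existence and positivity}\label{sec:global}

Given a solution $X$, write $h(t)=r(t)f(X(t-\tau))$ and $b(t)=\sigma c(X_t)$. Then $|b|\leq\beta$, and \eqref{eq:main} takes the linear form
\begin{equation}\label{eq:linear}
\dd X=(h-\gamma X)\,\dd t+bX\,\dd W.
\end{equation}
Its integrating factor is $e^{-Z}$, where
\[
Z(t)=\int_0^tb(u)\,\dd W(u)-\int_0^t\bigl(\gamma(u)+\tfrac12b(u)^2\bigr)\,\dd u.
\]

\begin{lemma}\label{lem:voc}
For $\Phi\geq0$, equation \eqref{eq:main} has a unique solution. It is global and non-negative, so that $0\leq h\leq M$. Almost surely, for all $0\leq s\leq t$,
\begin{equation}\label{eq:voc}
X(t)=e^{Z(t)-Z(s)}X(s)+\int_s^te^{Z(t)-Z(u)}h(u)\,\dd u.
\end{equation}
In particular, $X(t)\geq e^{Z(t)}\Phi(0)>0$ for all $t\geq0$ if $\Phi(0)>0$.
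\end{lemma}

\begin{proof}
Put $\Gamma(t)=\int_0^{\max(t,0)}\gamma(u)\,\dd u$. The substitution $V=e^\Gamma X$ turns \eqref{eq:main} into \eqref{eq:generic} with
\[
A(\ph,t)=e^{\Gamma(t)}r(t)f\bigl(e^{-\Gamma(t-\tau)}\ph(-\tau)\bigr),\qquad B(\ph,t)=\sigma\ph(0)\,c\bigl(e^{-\Gamma_t}\ph\bigr),
\]
so (S1) gives uniqueness. For existence, replace $f(x)$ by $f(\max(x,0))$, which is locally Lipschitz, non-negative and bounded. The coefficients then have linear growth, so the modified equation has a global solution $X$, with $0\leq h\leq M$. It\^o's formula gives $\dd e^{-Z}=e^{-Z}[(\gamma+b^2)\,\dd t-b\,\dd W]$. With \eqref{eq:linear} and the product rule, this yields $\dd(e^{-Z}X)=e^{-Z}h\,\dd t$, which is \eqref{eq:voc}. Taking $s=0$ shows that $X\geq0$, so $X$ also solves the original equation.
\end{proof}

Solutions with $\Phi\geq0$ do not depend on the values of $f$ on $(-\infty,0)$. We therefore assume from here on that $f(x)=f(0)$ for $x<0$. For constant rates, (S2) then applies to \eqref{eq:main}.

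\subsection{Boundedness in probability}

\begin{proposition}\label{prop:upper}
Every solution with $\Phi\geq0$ is bounded in probability.
\end{proposition}

\begin{proof}
The process $t\mapsto\exp\bigl(\int_u^tb\,\dd W-\frac12\int_u^tb^2\,\dd s\bigr)$, $t\geq u$, is a positive local martingale starting at $1$, so its mean is at most $1$. Thus $\EE e^{Z(t)-Z(u)}\leq e^{-\tilde\gamma(t-u)}$. By \eqref{eq:voc},
\[
X(t)\leq\Phi(0)e^{Z(t)}+M\int_0^te^{Z(t)-Z(u)}\,\dd u,
\]
where $\EE e^{Z(t)}\leq1$ and the last term has mean at most $M/\tilde\gamma$. Markov's inequality gives
\[
\sup_{t\geq0}\PP\bigl(X(t)>R^2+R\bigr)\leq\PP(\Phi(0)>R)+\frac{1+M/\tilde\gamma}{R},
\]
which tends to zero as $R\to\infty$.
\end{proof}

\section{An It\^o process with bounded coefficients}\label{sec:tight}

In the rest of the paper, $\gamma$ and $r$ are positive constants.

\begin{proposition}\label{prop:tight}
For every solution with $\Phi\geq0$, the family $(X_t)_{t\geq\tau}$ is tight in $\CC$.
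\end{proposition}

\begin{proof}
Put $U=\log(1+X)$ and $Q=X/(1+X)\in[0,1]$. By \eqref{eq:linear} and It\^o's formula,
\[
\dd U=\bigl[h(1-Q)-\gamma Q-\tfrac12b^2Q^2\bigr]\,\dd t+bQ\,\dd W.
\]
In absolute value, the drift is at most $D=M+\gamma+\beta^2/2$ and the diffusion coefficient is at most $\beta$. The Burkholder--Davis--Gundy inequality gives, with a universal constant $C$,
\[
\EE|U(u)-U(v)|^4\leq8\bigl(D^4\tau^2+C\beta^4\bigr)|u-v|^2,\qquad u,v\geq0,\quad|u-v|\leq\tau.
\]
The values $U(t-\tau)$, $t\geq\tau$, are tight by Proposition~\ref{prop:upper}. Hence $(U_t)_{t\geq\tau}$ is tight by (S3), and so is its image $(X_t)_{t\geq\tau}$ under the continuous map $\ph\mapsto e^\ph-1$.
\end{proof}

\section{Negative feedback and non-trivial invariant measures}\label{sec:feedback}

\subsection{A solution estimate over two delay intervals}

Suppose that $f(0)>0$. The function $x+r\tau f(x)$ is then continuous and positive on $[0,\infty)$, and it tends to infinity with $x$. Therefore
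\[
\kappa:=\inf_{x\geq0}\bigl(x+r\tau f(x)\bigr)>0.
\]

\begin{proposition}\label{prop:lower}
Let $f(0)>0$ and $\Phi\geq0$. For all $t\geq2\tau$ and $0<\varepsilon<\kappa$,
\begin{equation}\label{eq:tail}
\PP(X(t)\leq\varepsilon)\leq\frac{(2\gamma+\beta^2)\tau+4\beta\sqrt{2\tau}}{\log(\kappa/\varepsilon)}.
\end{equation}
If also $\Phi(0)>0$ almost surely, then $X$ is bounded away from zero in probability.
\end{proposition}

\begin{proof}
Fix $t\geq2\tau$ and put $S=\max_{t-2\tau\leq u\leq t}(Z(u)-Z(t))\geq0$. For each path, choose $s\in[t-2\tau,t-\tau]$ at which $f(X(s))$ is minimal. Then $h\geq rf(X(s))$ on $[t-\tau,t]$, and $h\geq0$ on $[s,t-\tau]$. Since \eqref{eq:voc} holds for all $s$ simultaneously, we may use it at this $s$ to obtain
\begin{equation}\label{eq:key}
X(t)\geq e^{-S}\bigl[X(s)+r\tau f(X(s))\bigr]\geq\kappa e^{-S}.
\end{equation}
By the definition of $Z$ and Doob's $L^2$-inequality,
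\[
\EE S\leq(2\gamma+\beta^2)\tau+2\,\EE\max_{t-2\tau\leq u\leq t}\Bigl|\int_{t-2\tau}^ub\,\dd W\Bigr|\leq(2\gamma+\beta^2)\tau+4\beta\sqrt{2\tau}.
\]
By \eqref{eq:key}, $X(t)\leq\varepsilon$ implies $S\geq\log(\kappa/\varepsilon)$, so Markov's inequality gives \eqref{eq:tail}.

For $0\leq t\leq2\tau$ we have $\PP(X(t)\leq\varepsilon)\leq\PP(\min_{[0,2\tau]}X\leq\varepsilon)$. If $\Phi(0)>0$, this tends to zero with $\varepsilon$, because $X$ is continuous and positive on $[0,2\tau]$.
\end{proof}

\subsection{Stationarity}\label{sec:stationarity}

It remains to average over time, following Krylov and Bogoliubov.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions for time-dependent rates are Lemma~\ref{lem:voc} and Proposition~\ref{prop:upper}. Let the rates be constant. The first assertion of (i) is Proposition~\ref{prop:lower}. The first assertion of (ii) holds because $X\equiv0$ is a solution when $f(0)=0$.

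In both cases we now have a solution $X\geq0$ that is bounded away from zero in probability: in (i) take $\Phi\equiv1$, and in (ii) use the hypothesis. By Proposition~\ref{prop:tight}, the probability measures
\[
\nu_T=\frac1T\int_\tau^{\tau+T}\PP(X_s\in\cdot\,)\,\dd s,\qquad T>0,
\]
are tight. By Prokhorov's theorem they converge weakly, along some sequence $T_k\to\infty$, to a probability measure $\nu$ on $\CC$. For $t\geq0$ and bounded continuous $g$, identity \eqref{eq:markov} gives
\[
\Bigl|\int(P_tg-g)\,\dd\nu_T\Bigr|=\frac1T\Bigl|\int_\tau^{\tau+T}\bigl[\EE g(X_{s+t})-\EE g(X_s)\bigr]\,\dd s\Bigr|\leq\frac{2t\sup|g|}{T}.
\]
Since $P_tg$ is bounded and continuous, it follows that $\int P_tg\,\dd\nu=\int g\,\dd\nu$. By \eqref{eq:markov} with $s=0$, the measure $\nu$ is invariant.

The set $F_\varepsilon=\{\ph\in\CC:\ph\geq0,\ \ph(0)\geq\varepsilon\}$ is closed, so the portmanteau theorem yields
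\[
\nu(F_\varepsilon)\geq\limsup_{k\to\infty}\nu_{T_k}(F_\varepsilon)\geq1-\sup_{t\geq0}\PP(X(t)\leq\varepsilon).
\]
Letting $\varepsilon\searrow0$ shows that $\nu$-almost every $\ph$ satisfies $\ph\geq0$ and $\ph(0)>0$. In particular, the invariance of $\nu$ is unaffected by our modification of $f$ on $(-\infty,0)$, and the image $\mu$ of $\nu$ under $\ph\mapsto\ph(0)$ is a stationary distribution with $\mu((0,\infty))=1$. Finally, a solution with initial law $\nu$ is positive on $[0,\tau]$ by Lemma~\ref{lem:voc}, and its segment at time $\tau$ again has law $\nu$. Hence $\nu$ is concentrated on strictly positive functions.
\end{proof}

\end{document}
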